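\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\cK{{\mathcal K}}
\newcommand\cU{{\mathcal U}}
\newcommand\sfa{{\mathsf a}}
\newcommand\sfb{{\mathsf b}}
\newcommand\cop{{\mathrm{cop}}}
\DeclareMathOperator{\id}{id}

\title{Non-coreflexive tensor products and coreflexivity under scalar extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

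\begin{document}
\maketitle

\begin{abstract}
  We construct, over every field, a coreflexive coalgebra whose tensor product with its co-opposite is not coreflexive. This answers in the negative a question going back to the work of Radford, Heyneman and Taft in the 1970s. The examples are pointed over infinite fields and of countable dimension over finite fields. We also show that (a) in characteristic zero, tensoring with a coreflexive coalgebra of dimension at most the cardinality of the field does preserve coreflexivity; (b) that bound cannot be raised in ZFC; and (c) the finite field extensions are exactly those along which coreflexivity descends.
\end{abstract}

\noindent{\em Key words: coalgebra; coreflexive; field extension; finite dual; partition rank; path coalgebra; pseudocompact algebra; tensor product; ultrafilter}

\tableofcontents

\section*{Introduction}

A coalgebra $C$ over a field $\Bbbk$ is {\it coreflexive} if the canonical embedding $C\to C^{*\circ}$ into the finite dual of its dual algebra is onto. Equivalently, all finite-dimensional $C^*$-modules come from $C$-comodules, so that the topology of the profinite algebra $C^*$ can be recovered from its ring structure. The foundations of the subject were laid in \cite{taft1,rad,hr,taft2}, and one problem left from that period is whether
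\begin{equation*}
  C\text{ and }D\text{ coreflexive}
  \quad\Longrightarrow\quad
  C\otimes D\text{ coreflexive}.
\end{equation*}
Affirmative answers are known under finiteness hypotheses. They cover the case when one factor is strongly coreflexive (a finite-generation condition on the cofinite ideals of its dual; see \cite{rad,hr}). D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu \cite{din} record the general problem as open, and settle it for subcoalgebras of path coalgebras of quivers with finitely many paths between any two vertices. We know of no later progress on the general case. The implication turns out to be false over all fields (Theorem~\ref{th:main}).

\begin{theoremN}\label{thn:main}
  Over every field $\Bbbk$ there is a coreflexive coalgebra $C$ for which $C\otimes C^{\cop}$ is not coreflexive. One can take $C$ pointed if $\Bbbk$ is infinite, and of countable dimension if $\Bbbk$ is finite.
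\end{theoremN}

The co-opposite $C^{\cop}$ is coreflexive along with $C$, so this is indeed a counterexample. No set-theoretic hypotheses beyond ZFC are involved.

One step, a parameter count, is in the style of Chirvasitu's treatment of coalgebra products \cite[\S 1]{chi}. There, two comodule structures are placed on one vector space, and unexpected objects appear because the gluing data depend on more parameters than can be accounted for by equivalences. Here we glue two characters of $(C\otimes C^{\cop})^*$ into a 2-dimensional module. A discontinuous gluing exists if a certain space of functionals is not exhausted by finite sums of products, and a parameter count (Lemma~\ref{le:count}) is again what decides the matter. Two kinds of products escape that count, namely those responsible for the coreflexivity of the two factors. Most of the work goes into a combinatorial structure (Proposition~\ref{pr:sys}) on which such products can match any {\it one} functional, while no bounded number of them can serve for all functionals at once.

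Over infinite fields the examples are large, and in characteristic zero they have to be (Theorem~\ref{th:small} and Example~\ref{ex:ma}).

\begin{theoremN}\label{thn:small}
  \begin{enumerate}[(1),wide]
  \item If $\Bbbk$ has characteristic zero and $C$, $D$ are coreflexive with $\dim C\le|\Bbbk|$, then $C\otimes D$ is coreflexive.
  \item Under Martin's axiom and $2^{\aleph_0}>\aleph_1$, every countably infinite field admits an example as in Theorem~\ref{thn:main} with $\dim C=\aleph_1$.
  \end{enumerate}
\end{theoremN}

The first part includes all coalgebras of countable dimension in characteristic zero. We do not know whether it holds over infinite fields of positive characteristic.

The examples are also sensitive to the ground field. Finite extensions are characterized in \cite[\S 2]{chi} by the preservation of coalgebra products, and coreflexivity gives another characterization (Theorem~\ref{th:ext}).

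\begin{theoremN}\label{thn:ext}
  A field extension $\Bbbk\le\Bbbk'$ is finite if and only if every $\Bbbk$-coalgebra $E$ with $E\otimes_{\Bbbk}\Bbbk'$ coreflexive over $\Bbbk'$ is itself coreflexive.
\end{theoremN}

\section{Coreflexive factors with a non-coreflexive tensor product}\label{se:cex}

Vector spaces and tensor products are over $\Bbbk$ unless specified otherwise, and \cite{swe} is our reference for coalgebras. We use the following notation and conventions.

\begin{itemize}[wide]
\item $\Bbbk^{(J)}$ is the space of finitely-supported functions $\lambda=(\lambda_j)_{j\in J}$, and $[m]:=\{1,\dots,m\}$.
\item $(-)^{\perp}$ denotes annihilators. A subspace of $C^*$ is {\it open} if it contains $D^{\perp}$ for some finite-dimensional $D\le C$, which can always be enlarged to a finite-dimensional subcoalgebra.
\item Thus $C$ is coreflexive if and only if every finite-dimensional representation of $C^*$ has open kernel.
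\end{itemize}

\begin{theorem}\label{th:main}
  For every field $\Bbbk$, the coalgebra $C$ of Construction~\ref{con:c} is coreflexive and $C\otimes C^{\cop}$ is not. $C$ is pointed for infinite $\Bbbk$, and of countable dimension for finite $\Bbbk$.
\end{theorem}

We first need a size restriction on the sets of vertices involved.

\begin{definition}\label{def:small}
  If $\Bbbk$ is finite, call a set {\it small} when it is finite. If $\Bbbk$ is infinite, call $X$ {\it small} when the only ultrafilters on $X$ along which every function $X\to\Bbbk$ is almost everywhere constant are the principal ones.
\end{definition}

The next lemma is Ulam's classical observation on non-measurable cardinals \cite{ulam}.

\begin{lemma}\label{le:small}
  The set $\Bbbk$ is small. Smallness passes to subsets, to unions of small families of small sets, and from $X$ to $\Bbbk^X$ (hence to the power set of $X$).
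\end{lemma}
\begin{proof}
  Assume $\Bbbk$ infinite. The property imposed on ultrafilters is preserved by pushing forward along maps and by restricting to members. This settles everything but the last claim.

  Let $\cU$ be such an ultrafilter on $\Bbbk^X$. For each $x$, the function $f\mapsto f(x)$ is almost everywhere equal to a constant $f_0(x)$. If $\cU$ is not principal then almost every $f$ differs from $f_0$ at some point $x(f)$. As $X$ is small, $x(f)$ is almost everywhere equal to a single $x_0$. This contradicts the definition of $f_0(x_0)$.
\end{proof}

The following structures will specify which paths belong to $C$.

\begin{definition}\label{def:sys}
  A {\it system} $\Sigma$ consists of
  \begin{itemize}[wide]
  \item a small set $H$ of {\it hubs}, with a finite-dimensional vector space $F_h$ for each $h\in H$;
  \item a small set $J$ of {\it leaves}, with a hub $h(j)$ and a non-zero vector $v_j\in F_{h(j)}$ for each $j\in J$;
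  \item a subspace $L\le\Bbbk^{(J)}$.
  \end{itemize}
  A {\it probe} is a family $Y=(Y_h)_{h\in H}$ of subspaces $Y_h\le F_h^*$. It has {\it width} $\le s$ if $\dim Y_h\le s$ for all $h$. A leaf $j$ is {\it invisible} to $Y$ if $Y_{h(j)}$ annihilates $v_j$, and $L_Y\le L$ is the space of vectors supported on invisible leaves.
\end{definition}

\begin{proposition}\label{pr:sys}
  For all integers $s\ge0$ and $n\ge1$ there are a system with all $\dim F_h\le s+1$ and a bilinear form $z$ on its space $L$ such that
  \begin{enumerate}[(a),wide]
  \item\label{item:a} for any $n$ functionals on $L$, there is a probe $Y$ of width $\le1$ such that all of them vanish on $L_Y$;
  \item\label{item:b} for any two probes $Y,Y'$ of width $\le s$ there are $\lambda\in L_Y$ and $\lambda'\in L_{Y'}$, each supported on at most $6^s$ leaves, with $z(\lambda,\lambda')\ne0$.
  \end{enumerate}
\end{proposition}

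It is essential that the bound $6^s$ does not depend on $n$. That uniformity comes from a Helly-type statement, whose proof uses the familiar description of ultrafilters by three-part partitions.

\begin{lemma}\label{le:helly}
  Let $t\ge1$, and let $\cK$ be a non-empty family of subsets of $X$. Suppose that
  \begin{itemize}[wide]
  \item any $3^t$ members of $\cK$ (repetitions allowed) have a common point;
  \item among any $t+1$ pairwise disjoint subsets of $X$, one is disjoint from some member of $\cK$.
  \end{itemize}
  Then $\cK$ is contained in an ultrafilter.
\end{lemma}
\begin{proof}
  Call a subset {\it $i$-positive} if it meets every intersection of $3^i$ members of $\cK$, and let $u_i$ be the largest number of pairwise disjoint $i$-positive sets. The hypotheses give
  \begin{equation*}
    t\ge u_0\ge u_1\ge\cdots\ge u_t\ge1,
  \end{equation*}
  so $u_i=u_{i+1}$ for some $i<t$. Choose $u_i$ disjoint $(i+1)$-positive sets and let $A$ be one of them. By the maximality of $u_i$, the set $A$ does not contain two disjoint $i$-positive sets. On the other hand, if $A$ is partitioned into three possibly empty parts then one of them is $i$-positive, since otherwise some intersection of $3\cdot3^i$ members of $\cK$ would miss $A$.

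  It follows that the upward-closed family
  \begin{equation*}
    \cU:=\{B\subseteq X\ |\ A\cap B\text{ is $i$-positive}\}
  \end{equation*}
  contains exactly one part of every three-part partition of $X$. In particular it contains exactly one of $B$ and $X\setminus B$. If $B,B'\in\cU$ then neither $X\setminus B$ nor $B\setminus B'$ lies in $\cU$, so $B\cap B'$ does. Thus $\cU$ is an ultrafilter. It contains each $K\in\cK$ because $A\setminus K$ is not $i$-positive.
\end{proof}

We also need a form of the pigeonhole principle.

\begin{lemma}\label{le:pigeon}
  For every non-empty small set of colors there are a small set $\Omega$, a family $X$ of non-empty subsets of $\Omega$ and a function $\omega:\Omega^2\to\Bbbk$ such that
  \begin{enumerate}[(1),wide]
  \item every coloring of $\Omega$ has a color class belonging to $X$;
  \item given colorings of two sets $x,x'\in X$, there are $\alpha,\alpha'\in x$ of equal color and $\beta,\beta'\in x'$ of equal color with
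    \begin{equation}\label{eq:rect}
      \omega(\alpha,\beta)-\omega(\alpha,\beta')-\omega(\alpha',\beta)+\omega(\alpha',\beta')\ne0.
    \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\theta$ be the number of colors.

  If $\Bbbk$ is infinite we may assume $\theta$ infinite. Take for $\Omega$ the successor cardinal $\theta^+\le2^{\theta}$ and for $X$ the family of its unbounded subsets. Let $\omega(\alpha,\beta)$ be $1$ for $\alpha<\beta$ and $0$ otherwise. Every coloring of an unbounded set has an unbounded class. This gives (1), and allows the choice $\alpha<\beta<\alpha'<\beta'$ in (2).

  If $\Bbbk$ is finite, take a finite-dimensional vector space $\Omega$ with $|\Omega|>\theta^4$ and a non-degenerate bilinear form $\omega$. Let $X$ consist of the sets of size $\ge|\Omega|/\theta$, so that (1) holds. In (2) there are color classes in $x$ and $x'$ of size $\ge|\Omega|/\theta^2$. The left-hand side of \eqref{eq:rect} is $\omega(\alpha-\alpha',\beta-\beta')$. If it always vanished, the two classes would lie in cosets of orthogonal subspaces, whence $|\Omega|^2/\theta^4\le|\Omega|$. This is a contradiction.
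\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sys}]
  Fix $n$ and induct on $s$. For $s=0$ take one hub with $F_h=\Bbbk$, one leaf with $v_j=1$, $L=\Bbbk$, and let $z$ be multiplication.

  Suppose $(H,J,L,z)$ works for $s$, and put $t:=s+1$. Apply Lemma~\ref{le:pigeon} with enough colors to label all $n$-tuples of functionals on $L$ and all probes of this system. We build a new system $(\widetilde H,\widetilde J,\widetilde L)$, all of whose index sets are small by Lemma~\ref{le:small}.

  \begin{enumerate}[(I),wide]
  \item {\bf Hubs.} Choose a subset $\Theta\subset(\Bbbk^{t+1})^*$ any $t+1$ of whose elements are linearly independent. For finite $\Bbbk$ take a basis, and for infinite $\Bbbk$ take the vectors $(1,c,\dots,c^t)$, $c\in\Bbbk$. The new hubs are
    \begin{itemize}[wide]
    \item the pairs $(\alpha,h)\in\Omega\times H$, with $F_{(\alpha,h)}:=F_h\oplus\Bbbk$;
    \item the functions $g:X\to\Theta$, with $F_g:=\Bbbk^{t+1}$.
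    \end{itemize}
    All of these spaces have dimension $\le t+1$. Write $\pi$ for the projection $F_h\oplus\Bbbk\to\Bbbk$. To each $x\in X$ attach the functionals
    \begin{equation*}
      y^x_g:=g(x),
      \qquad
      y^x_{(\alpha,h)}:=
      \begin{cases}
        \pi&\text{if }\alpha\in x\\
        0&\text{otherwise}.
      \end{cases}
    \end{equation*}

  \item {\bf Leaves and the space $\widetilde L$.} The {\it core leaves} are the pairs $(\alpha,j)\in\Omega\times J$, with hub $(\alpha,h(j))$ and vector $(v_j,0)$. Set
    \begin{equation*}
      L^{\mathrm{core}}:=\Big\{(\lambda^{\alpha})_{\alpha}\in\bigoplus_{\alpha\in\Omega}L\ \Big|\ \sum_{\alpha}\lambda^{\alpha}=0\Big\}\le\Bbbk^{(\Omega\times J)}.
    \end{equation*}
    An {\it alarm} is a tuple $\tau=(h_l,S_l)_{l\in[3^t]}$ of new hubs $h_l$ and subspaces $S_l\le F_{h_l}$ such that
    \begin{equation}\label{eq:alarm}
      \text{for every $x\in X$ there is an $l$ with }y^x_{h_l}(S_l)\ne0.
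    \end{equation}
    For each alarm $\tau$ and each core leaf $i$, create a fresh set of leaves: for every $l$, one leaf with hub $h_l$ for each vector in a basis of $S_l$. Let $\nu_{\tau,i}$ be the indicator function of this set. It is non-zero, and its support has at most $3^t(t+1)\le6^t$ elements. Put
    \begin{equation*}
      \widetilde L:=L^{\mathrm{core}}\oplus\bigoplus_{\tau,i}\Bbbk\nu_{\tau,i}.
    \end{equation*}
    The summands have disjoint supports. So for any probe $Y$, the space $\widetilde L_Y$ is the sum of its intersections with them.

  \item {\bf The form.} For $\lambda,\mu\in L^{\mathrm{core}}$, define
    \begin{equation*}
      \widetilde z(\lambda,\mu):=\sum_{\alpha,\beta}\omega(\alpha,\beta)z(\lambda^{\alpha},\mu^{\beta}),
      \qquad
      \widetilde z(\nu_{\tau,i},\lambda)=\widetilde z(\lambda,\nu_{\tau,i}):=\lambda_i,
      \qquad
      \widetilde z(\nu_{\tau,i},\nu_{\tau',i'}):=1.
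    \end{equation*}

  \item {\bf Property \ref{item:a}.} Let $w:\widetilde L\to\Bbbk^n$ be linear. Extend its restriction to $L^{\mathrm{core}}$ to all of $\bigoplus_{\Omega}L$, obtaining linear maps $w_{\alpha}:L\to\Bbbk^n$. These agree for all $\alpha$ in some $x\in X$. Subtracting the common value from every $w_{\alpha}$ has no effect on $L^{\mathrm{core}}$, so we may assume $w_{\alpha}=0$ for $\alpha\in x$. For $\alpha\notin x$, choose by induction a probe $Y^{\alpha}$ of width $\le1$ with $w_{\alpha}(L_{Y^{\alpha}})=0$.

    Let $Y_g$ be spanned by $g(x)$. Let $Y_{(\alpha,h)}$ be spanned by $\pi$ if $\alpha\in x$, and be $Y^{\alpha}_h$ extended by zero on the summand $\Bbbk$ if $\alpha\notin x$. The probe $Y$ has width $\le1$ and contains all the functionals $y^x_{\bullet}$. By \eqref{eq:alarm}, no $\nu_{\tau,i}$ lies in $\widetilde L_Y$. An element of $\widetilde L_Y$ is therefore a tuple $(\lambda^{\alpha})\in L^{\mathrm{core}}$ with $\lambda^{\alpha}\in L_{Y^{\alpha}}$ for $\alpha\notin x$, and $w$ annihilates it.

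  \item {\bf A dichotomy for probes $Y$ of width $\le t$.} For $h\in\widetilde H$ set
    \begin{equation*}
      K_h:=\{x\in X\ |\ y^x_h\in Y_h\}=\{x\in X\ |\ y^x_h(Y_h^{\perp})=0\}.
    \end{equation*}
    Say $Y$ is {\it of the first kind} if some $3^t$ of these sets $K_{h_l}$ have empty intersection. Then $\tau=(h_l,Y_{h_l}^{\perp})_l$ is an alarm, and $\nu_{\tau,i}\in\widetilde L_Y$ for every $i$.

    Otherwise, say $Y$ is {\it of the second kind}. Each $Y_g$ contains at most $t$ elements of $\Theta$, so $K_g$ is a union of at most $t$ fibers of $g$. Given $t+1$ disjoint subsets of $X$, choose $g$ taking $t+1$ distinct constant values on them. Then $K_g$ misses one of the subsets. By Lemma~\ref{le:helly}, all of the sets $K_h$ lie in an ultrafilter. Every $g:X\to\Theta$ is almost everywhere constant along it, so it is principal by the smallness of $X$. Hence some $x\in X$ lies in every $K_h$.

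    For $\alpha\in x$ we then have $\pi\in Y_{(\alpha,h)}$ for all $h\in H$. Since $\pi$ is non-zero and vanishes on $F_h$, the restrictions
    \begin{equation*}
      Y^{\alpha}_h:=Y_{(\alpha,h)}|_{F_h}
    \end{equation*}
    form a probe $Y^{\alpha}$ of width $\le s$ for the old system. A core leaf $(\alpha,j)$ is invisible to $Y$ exactly when $j$ is invisible to $Y^{\alpha}$.

  \item {\bf Property \ref{item:b}.} Let $Y,Y'$ have width $\le t$.

    Suppose both are of the second kind, with associated sets $x,x'\in X$. Color $\alpha\in x$ by $Y^{\alpha}$ and $\beta\in x'$ by $Y'^{\beta}$, and take $\alpha,\alpha',\beta,\beta'$ as in Lemma~\ref{le:pigeon}. By \eqref{eq:rect} we have $\alpha\ne\alpha'$ and $\beta\ne\beta'$. Induction provides $\lambda\in L_{Y^{\alpha}}$ and $\lambda'\in L_{Y'^{\beta}}$ with supports of size $\le6^s$ and $z(\lambda,\lambda')\ne0$. The tuple with entries $\lambda$ at $\alpha$, $-\lambda$ at $\alpha'$ and $0$ elsewhere lies in $\widetilde L_Y$. Likewise, the tuple with entries $\lambda'$ at $\beta$ and $-\lambda'$ at $\beta'$ lies in $\widetilde L_{Y'}$. Their supports have size $\le2\cdot6^s$, and $\widetilde z$ pairs them to $z(\lambda,\lambda')$ times the scalar in \eqref{eq:rect}.

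    Suppose $Y$ is of the first kind, with alarm $\tau$, and $Y'$ is of the second. The preceding case, applied to $(Y',Y')$, gives a non-zero $\lambda'\in L^{\mathrm{core}}\cap\widetilde L_{Y'}$ with support of size $\le6^t$. Pair it with $\nu_{\tau,i}$ for any $i$ in that support. The opposite case is symmetric.

    Finally, if both are of the first kind, use $\widetilde z(\nu_{\tau,i},\nu_{\tau',i})=1$.\qedhere
  \end{enumerate}
\end{proof}

Next comes the parameter count. Call a function of four variables {\it split} if it is the product of a function of some of the variables (at least one, but not all) and a function of the others. The least number of split summands of a function is its {\it partition rank} in the sense of Naslund \cite{nas}.

\begin{lemma}\label{le:count}
  If $m>5N\ge5$, some function $\Gamma:[m]^4\to\Bbbk$ is not a sum of $N$ split functions.
\end{lemma}
\begin{proof}
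  There are $7$ ways to divide the variables into two non-empty groups, and for each of them a split function depends polynomially on at most $2m^3$ scalars. The sums in question thus form the union of the images of $7^N$ polynomial maps into $\Bbbk^{m^4}$, each in at most $2Nm^3<m^4$ variables. That union lies in a hypersurface, which suffices for infinite $\Bbbk$. For finite $\Bbbk$ it has at most $7^N|\Bbbk|^{2Nm^3}\le|\Bbbk|^{5Nm^3}<|\Bbbk|^{m^4}$ elements.
\end{proof}

We can now define the coalgebra.

\begin{construction}\label{con:c}
  For $r\ge1$ set
  \begin{equation*}
    N_r:=12r^3\,36^{r^2},\qquad m_r:=5N_r+1.
  \end{equation*}
  Let $(H_r,J_r,L_r,z_r)$ be given by Proposition~\ref{pr:sys} for $s=r^2$ and $n=m_r^2$, and let $\Gamma_r$ be given by Lemma~\ref{le:count} for $N_r$ and $m_r$.

  Form a quiver whose vertex set $Q$ consists of a source $o$, a sink $\infty$ and the disjoint {\it blocks} $J_r\sqcup H_r$, $r\ge1$. Its arrows are
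  \begin{equation*}
    o\xrightarrow{\ \sfa_{j,p}\ }j\xrightarrow{\ \sfb_{j,q}\ }h(j)
    \qquad(j\in J_r,\quad p,q\in[m_r]),
  \end{equation*}
  together with a basis of $F_h$ as the set of arrows $h\to\infty$, for each hub $h$. Paths are written from left to right.

  Assign a size $d_u$ to each vertex: $d_u:=r$ if $\Bbbk$ is finite and $u$ is in the $r^{th}$ block, and $d_u:=1$ in all other cases. Let $P$ be the path coalgebra with matrix indices attached. It has a basis of symbols $(\sigma)_{ii'}$, with $\sigma$ a path from $u$ to $u'$, $i\in[d_u]$ and $i'\in[d_{u'}]$. The comultiplication is
  \begin{equation*}
    \Delta\big((\sigma)_{ii'}\big)=\sum_{\sigma=\sigma'\sigma''}\ \sum_{l}(\sigma')_{il}\otimes(\sigma'')_{li'},
  \end{equation*}
  where $l$ ranges up to the size of the vertex at which $\sigma$ is cut. The counit is $\delta_{ii'}$ on paths of length $0$ and zero on the others. We omit the indices when both ends have size $1$. For infinite $\Bbbk$, this is just the usual path coalgebra.

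  For $\lambda\in L_r$ and $p,q\in[m_r]$ put
  \begin{equation*}
    c(\lambda;p,q):=\sum_j\lambda_j\,\sfa_{j,p}\sfb_{j,q}v_j\in P.
  \end{equation*}
  For fixed $r$ these span a copy $Z_r$ of $L_r\otimes\Bbbk^{m_r}\otimes\Bbbk^{m_r}$. Let $Z:=\bigoplus_rZ_r$, and let $C\le P$ be the span of $Z$ and of all symbols of length $\le2$. For $c=c(\lambda;p,q)$ we have
  \begin{equation}\label{eq:delta}
    \Delta(c)=
    \underbrace{o\otimes c}_{\Delta_0}
    +\underbrace{\sum_{j,l}\lambda_j(\sfa_{j,p})_{1l}\otimes(\sfb_{j,q}v_j)_{l1}}_{\Delta_1}
    +\underbrace{\sum_{j,l}\lambda_j(\sfa_{j,p}\sfb_{j,q})_{1l}\otimes(v_j)_{l1}}_{\Delta_2}
    +\underbrace{c\otimes\infty}_{\Delta_3},
  \end{equation}
  so $C$ is a subcoalgebra. It is graded by length, and also by the pair of endpoints. Its component from $o$ to $\infty$ is $Z$.
\end{construction}

\begin{proposition}\label{pr:coref}
  The coalgebra $C$ is coreflexive.
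\end{proposition}
\begin{proof}
  Put $A:=C^*$. The functionals vanishing in positive length form a subalgebra $\prod_{u\in Q}M_{d_u}(\Bbbk)$. For $T\subset Q$, let $e_T$ be its element equal to $0$ on $T$ and to the identity elsewhere. We show that a finite-dimensional representation $\rho$ of $A$ annihilates $e_T$ for some finite $T$, and then that $Ae_TA$ is open.

  \begin{enumerate}[(I),wide]
  \item {\bf Some $e_T$ lies in $\ker\rho$.} Let $\Bbbk$ be infinite, so that $Q$ is small by Lemma~\ref{le:small}. All ideals of $\Bbbk^Q$ are radical, so $\ker\rho\cap\Bbbk^Q$ is a finite intersection of maximal ideals of finite codimension. Each of these consists of the functions vanishing almost everywhere along some ultrafilter. By finite codimension, every function satisfies a non-zero polynomial almost everywhere, and so is almost everywhere constant. The ultrafilters are therefore principal, and we can take for $T$ the set of points that define them.

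    Let $\Bbbk$ be finite, and $b:=\dim\rho+1$. The set $T:=\{u\ |\ d_u<b\}$ is finite. For $u\notin T$, embed $M_b(\Bbbk)$ non-unitally in $M_{d_u}(\Bbbk)$ with multiplicity $\lfloor d_u/b\rfloor$, so that its unit has rank at least $d_u/2$. The resulting diagonal copy of $M_b(\Bbbk)$ in $A$ is annihilated by $\rho$, for dimension reasons. If $\epsilon$ is its unit, the rank bound shows that $e_T=x\epsilon y+x'\epsilon y'$ for some $x,y,x',y'\in\prod_uM_{d_u}(\Bbbk)$. Hence $\rho(e_T)=0$.
  \end{enumerate}

  Now fix any finite $T$ containing $o$ and $\infty$. Write $e:=e_T$, and let $R$ be the finite set of those $r$ whose block meets $T$. Let $D$ be the intersection of $C$ with the span of the symbols whose paths have both ends in $T$ and visit no leaf outside $T$. This space is finite-dimensional, and we claim that $D^{\perp}\subseteq AeA$.

  Modulo $eA+Ae$, an element of $D^{\perp}$ is congruent to one that vanishes on $D$ and on all components with an endpoint outside $T$. Write the latter as $w'+w''$, with $w''$ supported on $\bigoplus_{r\notin R}Z_r$ and $w'$ vanishing there.

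  \begin{enumerate}[(I),wide,start=2]
  \item {\bf The summand $w'$.} Call a path {\it distant} if it has the form $\sfa_{j,p}\sigma$ with $j\in J_r\setminus T$ and $r\in R$. The functional $w'$ vanishes on every element of $C$ that is a combination of non-distant symbols. Indeed, on each component where $w'$ is not zero by definition, such elements belong to $D$. So $w'$ extends to some $\widetilde w\in P^*$ supported on distant symbols.

    For $r\in R$ and $p\in[m_r]$, define $f_{r,p},f'_{r,p}\in P^*$ by
    \begin{equation*}
      f_{r,p}\big((\sfa_{j,p})_{11}\big):=1,
      \qquad
      f'_{r,p}\big((\sigma)_{1i}\big):=\widetilde w\big((\sfa_{j,p}\sigma)_{1i}\big)
    \end{equation*}
    for $j\in J_r\setminus T$ and $\sigma$ starting at $j$, and by zero on all other symbols. Then $\widetilde w=\sum_{r,p}f_{r,p}f'_{r,p}$, a finite sum. Restricting to $C$ and using $f_{r,p}=f_{r,p}e$, we obtain $w'\in AeA$.

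  \item {\bf The summand $w''$.} For each $r\notin R$, apply property \ref{item:a} to the $m_r^2$ functionals $\lambda\mapsto w''(c(\lambda;p,q))$ on $L_r$. Let $y_h$ span the component at $h$ of the resulting probe $Y$. Each of the functionals vanishes on $(L_r)_Y$, so it extends to a functional on $\Bbbk^{(J_r)}$ vanishing at the invisible leaves. There are consequently scalars $\kappa_{j,p,q}$ with
    \begin{equation}\label{eq:solve}
      w''(c(\lambda;p,q))=\sum_j\lambda_j\,\kappa_{j,p,q}\,y_{h(j)}(v_j),
      \qquad\lambda\in L_r.
    \end{equation}
    Define $f,f'\in A$ by $f((\sfa_{j,p}\sfb_{j,q})_{11}):=\kappa_{j,p,q}$ and $f'((v)_{11}):=y_h(v)$ for $v\in F_h$, on all blocks $r\notin R$ at once. Let them be zero on $Z$ and on the remaining symbols of length $\le2$. By \eqref{eq:delta}, $w''=ff'$. Since $f'=ef'$, this lies in $AeA$.\qedhere
  \end{enumerate}
\end{proof}

\begin{proposition}\label{pr:notcoref}
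  The coalgebra $E:=C\otimes C^{\cop}$ is not coreflexive.
\end{proposition}
\begin{proof}
  The comultiplication of $E$ is
  \begin{equation*}
    c\otimes c'\longmapsto\big(c_{(1)}\otimes c'_{(2)}\big)\otimes\big(c_{(2)}\otimes c'_{(1)}\big).
  \end{equation*}
  On $Z\otimes Z$ it is a sum of sixteen maps $\Delta_{a,b}$, obtained by applying the term $\Delta_a$ of \eqref{eq:delta} to $c$ and the term $\Delta_b$ to $c'$. For the grouplikes $\gamma:=o\otimes\infty$ and $\gamma':=\infty\otimes o$ we have $\Delta_{0,3}(\xi)=\gamma\otimes\xi$ and $\Delta_{3,0}(\xi)=\xi\otimes\gamma'$. Let $\overline{\Delta}$ be the sum of the other fourteen maps, and set
  \begin{equation*}
    W:=\mathrm{span}\big\{(f\otimes f')\circ\overline{\Delta}\ \big|\ f,f'\in E^*\big\}\le(Z\otimes Z)^*.
  \end{equation*}

  \begin{enumerate}[(I),wide]
  \item {\bf It suffices to show that $W$ is a proper subspace.} If so, choose a non-zero functional on $(Z\otimes Z)^*$ that annihilates $W$, and pull it back to a functional $\chi$ on $E^*$. Then
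    \begin{equation*}
      \chi(ff')=f(\gamma)\chi(f')+\chi(f)f'(\gamma'),
      \quad\text{so}\quad
      f\longmapsto\begin{pmatrix}f(\gamma)&\chi(f)\\0&f(\gamma')\end{pmatrix}
    \end{equation*}
    is a representation and $\chi\in E^{*\circ}$. Suppose $\chi$ were evaluation at $\xi\in E$. Then $\xi$ would lie in $Z\otimes Z$ and satisfy $\overline{\Delta}(\xi)=0$. But $\overline{\Delta}$ is injective: its component $\Delta_{3,3}$ is, and the endpoint grading separates that component from the others. This contradicts $\chi\ne0$.

  \item {\bf A functional outside $W$.} Define $\zeta\in(Z\otimes Z)^*$ to be zero on $Z_r\otimes Z_{r'}$ for $r\ne r'$, and on $Z_r\otimes Z_r$ by
    \begin{equation*}
      \zeta\big(c(\lambda;p,q)\otimes c(\lambda';p',q')\big):=z_r(\lambda,\lambda')\,\Gamma_r(p,q,p',q').
    \end{equation*}
    Suppose that $\zeta=\sum_{i=1}^r(f_i\otimes f'_i)\circ\overline{\Delta}$ for some $r\ge1$. We examine this equality on the $r^{th}$ block, whose vertices have size $d\le r$. For $h\in H_r$, let $Y_h$ and $Y'_h$ be spanned respectively by the functionals
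    \begin{equation*}
      v\longmapsto f'_i\big((v)_{l1}\otimes o\big)
      \qquad\text{and}\qquad
      v\longmapsto f_i\big(o\otimes(v)_{l1}\big)
      \qquad(i\in[r],\ l\in[d])
    \end{equation*}
    on $F_h$. These are probes of width $\le r^2$. Choose $\lambda,\lambda'$ for them as in property \ref{item:b}, and evaluate the equality on $c(\lambda;p,q)\otimes c(\lambda';p',q')$, viewing both sides as functions of $(p,q,p',q')$. The left-hand side is a non-zero multiple of $\Gamma_r$.

    On the right, the right-hand tensorands in $\Delta_{2,0}$ are the elements $(v_j)_{l1}\otimes o$ with $\lambda_j\ne0$. Every $f'_i$ annihilates them because $\lambda\in(L_r)_Y$. Similarly, the left-hand tensorands in $\Delta_{0,2}$ are the elements $o\otimes(v_j)_{l1}$ with $\lambda'_j\ne0$, and every $f_i$ annihilates those.

    Twelve maps remain. In each summand of $\Delta_{a,b}$, the left-hand tensorand depends only on the variables in $I_a\cup I'_b$ and the right-hand tensorand only on the others, where
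    \begin{equation*}
      I_0=\emptyset,\quad I_1=\{p\},\quad I_2=I_3=\{p,q\},
      \qquad
      I'_0=\{p',q'\},\quad I'_1=\{q'\},\quad I'_2=I'_3=\emptyset.
    \end{equation*}
    The union is empty only for $(a,b)=(0,2),(0,3)$, and contains all four variables only for $(a,b)=(2,0),(3,0)$. So each of the twelve remaining maps contributes a sum of split functions, at most $(6^{r^2}d)^2$ of them for each $i$. Altogether, $\Gamma_r$ is a sum of at most $12r\cdot36^{r^2}r^2=N_r$ split functions, contrary to its choice.\qedhere
  \end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Combine Propositions~\ref{pr:coref} and~\ref{pr:notcoref}. For infinite $\Bbbk$, $C$ is a subcoalgebra of a path coalgebra and hence pointed. For finite $\Bbbk$, each of the countably many blocks is finite.
\end{proof}

\begin{remark}
  Direct sums of two coreflexive coalgebras are coreflexive, and so are subcoalgebras of coreflexive coalgebras. Hence $C\oplus C^{\cop}$ is a coreflexive coalgebra whose tensor {\it square} is not coreflexive.
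\end{remark}

\section{Uniform factorizations and field extensions}\label{se:unif}

In step (III) of the proof of Proposition~\ref{pr:coref}, both factors of $w''=ff'$ depend on $w''$. That dependence is the only source of trouble, as we now make precise.

\begin{definition}\label{def:bf}
  For a finite set $\Phi\subset C^*$ put
  \begin{equation*}
    \Lambda_{\Phi}:=\{c\in C\ |\ (y\otimes\id)\Delta(c)=0=(\id\otimes y)\Delta(c),\ \forall y\in\Phi\}.
  \end{equation*}
  Call $C$ {\it bilaterally finite} if for every finite-dimensional subcoalgebra $D\le C$ there is a finite $\Phi\subset D^{\perp}$ with $\dim\Lambda_{\Phi}<\infty$.
\end{definition}

The image of a transpose is the annihilator of the kernel, so
\begin{equation}\label{eq:phi}
  \sum_{y\in\Phi}(yC^*+C^*y)=\Lambda_{\Phi}^{\perp}.
\end{equation}
The requirement on $\Phi$ thus says that the left-hand side is open. The next result is a two-sided variant of the known statement about strongly coreflexive factors mentioned in the Introduction.

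\begin{proposition}\label{pr:bf}
  If $C$ is coreflexive and bilaterally finite, then $C\otimes D$ is coreflexive for every coreflexive $D$.
\end{proposition}
\begin{proof}
  Let $\rho$ be a finite-dimensional representation of $(C\otimes D)^*$. Its restriction to $C^*\otimes\varepsilon$ has open kernel, so it annihilates $\Phi\otimes\varepsilon$ for some finite $\Phi$ with $\Lambda_{\Phi}$ contained in a finite-dimensional subcoalgebra $C'$. We have $\Lambda_{\Phi\otimes\varepsilon}=\Lambda_{\Phi}\otimes D$. By \eqref{eq:phi} applied to $C\otimes D$, the representation $\rho$ factors through $(C'\otimes D)^*=C'^*\otimes D^*$. Its restriction to $D^*$ has open kernel as well, so $\rho$ factors through $(C'\otimes D')^*$ for a finite-dimensional subcoalgebra $D'\le D$.
\end{proof}

\begin{theorem}\label{th:small}
  Over a field $\Bbbk$ of characteristic zero, a coreflexive coalgebra $C$ with $\dim C\le|\Bbbk|$ is bilaterally finite. In particular, $C\otimes D$ is coreflexive for every coreflexive $D$.
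\end{theorem}

The proof rests on an infinite-dimensional version of the tangent-space argument in Terracini's lemma.

\begin{lemma}\label{le:sard}
  Let $\Bbbk$ have characteristic zero, and let $L\le U\otimes V$ be a subspace with $\dim L\le|\Bbbk|$. Suppose every functional on $L$ is the restriction of an element of $U^*\otimes V^*$. Then there are finitely many $x_i\in U^*$ and $y_i\in V^*$ for which
  \begin{equation}\label{eq:ker}
    \{\lambda\in L\ |\ (x_i\otimes\id)\lambda=0=(\id\otimes y_i)\lambda,\ \forall i\}
  \end{equation}
  is finite-dimensional.
\end{lemma}
\begin{proof}
  Assume $\kappa:=\dim L$ infinite, and choose a basis $(\lambda_{\alpha})_{\alpha<\kappa}$. We define scalars $c_{\alpha}$ recursively.

  Fix $\alpha$, an integer $r\ge1$ and a finite set $G$ of ordinals below $\alpha$. Choose finite-dimensional $U_0\le U$ and $V_0\le V$ such that $U_0\otimes V_0$ contains all $\lambda_{\beta}$ with $\beta\in G\cup\{\alpha\}$. Each $\lambda\in U_0\otimes V_0$ defines a polynomial function
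  \begin{equation*}
    \phi_{\lambda}(u):=\sum_{i=1}^r(x_i\otimes y_i)(\lambda),
    \qquad u=(x_i,y_i)_i\in(U_0^*\times V_0^*)^r.
  \end{equation*}
  Its differential vanishes at $u$ exactly when $\lambda$ satisfies the equations in \eqref{eq:ker}. Consider the reduced variety, over $\overline{\Bbbk}$, of the pairs $(u,(\mu_{\beta})_{\beta\in G})$ with
  \begin{equation*}
    \phi_{\lambda_{\beta}}(u)=c_{\beta}\quad(\beta\in G),
    \qquad
    d_u\phi_{\lambda_{\alpha}}+\sum_{\beta\in G}\mu_{\beta}\,d_u\phi_{\lambda_{\beta}}=0.
  \end{equation*}
  Its tangent vectors are annihilated by each $d\phi_{\lambda_{\beta}}$, $\beta\in G$, and hence by $d\phi_{\lambda_{\alpha}}$. In characteristic zero this makes $\phi_{\lambda_{\alpha}}$ constant on every irreducible component. Call its finitely many values {\it $(r,G)$-critical}.

  If $\Bbbk$ is countable then $\alpha$ is finite, and we choose $c_{\alpha}$ not to be $(r,G)$-critical for any $G$ and any $r\le\alpha$. If $\Bbbk$ is uncountable, there are fewer than $|\Bbbk|$ pairs $(r,G)$ in all, and we avoid the critical values for every one of them.

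  By hypothesis, the functional $\lambda_{\alpha}\mapsto c_{\alpha}$ equals $\sum_{i=1}^rx_i\otimes y_i$ for some $r$, $x_i$ and $y_i$. If an element $\lambda_{\alpha}+\sum_{\beta\in G}\mu_{\beta}\lambda_{\beta}$ with $G$ below $\alpha$ lies in \eqref{eq:ker}, then $c_{\alpha}$ is $(r,G)$-critical. This forces $\alpha<r$, so \eqref{eq:ker} has dimension at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
  Let $D\le C$ be a finite-dimensional subcoalgebra, and put $I:=D^{\perp}\subseteq A:=C^*$. The comultiplication induces a map $C\to C/D\otimes C/D$. Write $L$ for its image and $D'$ for its kernel, which is the annihilator of $I^2$ in $C$.

  We recall from \cite{hr} that $\dim D'<\infty$ and $I^2=D'^{\perp}$; here is the argument. Let $\chi\in A^*$ annihilate $I^2$. The restriction of $\chi(a\,\cdot\,b)$ to $I$ depends only on the classes of $a$ and $b$ in $A/I$. So the translates of $\chi$ span a finite-dimensional space, and $\chi\in A^{\circ}=C$. Thus $(A/I^2)^*=D'$. It follows that $I^2=D'^{\perp}$ and that the canonical map $D'\to D'^{**}$ is onto, so $\dim D'<\infty$.

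  Every functional on $L\cong C/D'$ therefore lies in $I^2$, that is, it is the restriction of an element of $I\otimes I=(C/D)^*\otimes(C/D)^*$. Lemma~\ref{le:sard} provides a finite set $\Phi=\{x_i,y_i\}\subset I$ for which the image of $\Lambda_{\Phi}$ in $L$ is finite-dimensional. Hence $\dim\Lambda_{\Phi}<\infty$. The last assertion follows from Proposition~\ref{pr:bf}.
\end{proof}

The bound on $\dim C$ is the best that can be proved in ZFC. The mechanism is the one that produces non-free Whitehead groups.

\begin{example}\label{ex:ma}
  Let $\Bbbk$ be countably infinite, and assume Martin's axiom together with $2^{\aleph_0}>\aleph_1$. For each countable limit ordinal $h$, fix an increasing sequence $(\eta_h(i))_{i\ge0}$ cofinal in $h$. We use {\it ladder uniformization} (\cite{ds}; see also \cite{em}): under these axioms, for every function $w(h,i)$ with values in a countable set, there is a function $a$ on $\omega_1$ such that for each $h$ we have $w(h,i)=a(\eta_h(i))$ for all but finitely many $i$.

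  Given $s\ge1$, take the countable limit ordinals as hubs, with $F_h:=\Bbbk^{s+1}$. The leaves are the pairs $(h,i)$, with hub $h$ and vector $v_i$, where $(v_i)_i$ enumerates $\Bbbk^{s+1}\setminus\{0\}$. Write $\mathbf 1_{h,i}$ for the corresponding basis of $\Bbbk^{(J)}$. Let $L$ be the kernel of the map $\Bbbk^{(J)}\to\Bbbk^{(\omega_1)}$ induced by $(h,i)\mapsto\eta_h(i)$. Let $z(\mathbf 1_{h,i},\mathbf 1_{h',i'})$ be $1$ for $h<h'$ and $0$ otherwise.

  \begin{itemize}[wide]
  \item Property \ref{item:a} holds for all $n$. Extend a linear map $L\to\Bbbk^n$ to a function $w$ on the leaves, and subtract $a(\eta_h(i))$; this does not change it on $L$. Each hub now has only finitely many leaves with $w(h,i)\ne0$. Since $\Bbbk$ is infinite, a single functional on $F_h$ makes all of them visible.

  \item So does property \ref{item:b}. A probe $Y$ of width $\le s$ has an invisible leaf $(h,i(h))$ at every hub. By Fodor's lemma, $\eta_h(i(h))$ is constant on an unbounded set of hubs. The differences $\mathbf 1_{h,i(h)}-\mathbf 1_{h',i(h')}$ over that set lie in $L_Y$. For two probes, interleave the two unbounded sets as in the proof of Lemma~\ref{le:pigeon}.
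  \end{itemize}
  With these systems, Construction~\ref{con:c} gives a coreflexive $C$ of dimension $\aleph_1$ for which $C\otimes C^{\cop}$ is not coreflexive.
\end{example}

Finally, write $(-)_{\Bbbk'}$ for scalar extension along $\Bbbk\le\Bbbk'$, and let $C$ be as in Construction~\ref{con:c}.

\begin{theorem}\label{th:ext}
  The following conditions on a field extension $\Bbbk\le\Bbbk'$ are equivalent.
  \begin{enumerate}[(a),wide]
  \item The extension is finite.
  \item Every $\Bbbk$-coalgebra $E$ with $E_{\Bbbk'}$ coreflexive is coreflexive.
  \item The $\Bbbk'$-coalgebra $(C\otimes C^{\cop})_{\Bbbk'}$ is not coreflexive.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \begin{enumerate}[label={},wide]
  \item {\bf (a) $\Rightarrow$ (b):} By finiteness, the $\Bbbk'$-dual of $E_{\Bbbk'}$ is $E^*\otimes\Bbbk'$. An element $\chi\in E^{*\circ}$ extends $\Bbbk'$-linearly to an element of the finite dual of that algebra. It is therefore evaluation at some $\sum_ic_i\otimes\kappa_i$, where $(\kappa_i)$ is a $\Bbbk$-basis of $\Bbbk'$ with $\kappa_1=1$. As $\chi$ is $\Bbbk$-valued on $E^*$, it is evaluation at $c_1$.

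  \item {\bf (b) $\Rightarrow$ (c)} is Proposition~\ref{pr:notcoref}.

  \item {\bf (c) $\Rightarrow$ (a):} Suppose the extension is infinite, and repeat the proof of Proposition~\ref{pr:coref} for $A:=(C_{\Bbbk'})^*$. Steps (I) and (II) are unchanged. Indeed, for infinite $\Bbbk$ a set that is small relative to $\Bbbk$ is also small relative to $\Bbbk'$, and for finite $\Bbbk$ the matrix argument works over any field.

    In step (III), let $y_h$ be the $\Bbbk'$-linear extension of a $\Bbbk$-linear {\it injection} $F_h\to\Bbbk'$. Then $y_{h(j)}(v_j)\ne0$ for all $j$, so \eqref{eq:solve} can be solved for every $w''$ with this one choice of the $y_h$. Thus $C_{\Bbbk'}$ is coreflexive, and so is its co-opposite. Moreover, the factor $f'$ no longer depends on $w''$. The finite set
    \begin{equation*}
      \Phi:=\{e,\ f'\}\cup\{f_{r,p}\ |\ r\in R,\ p\in[m_r]\}\subset AeA
    \end{equation*}
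    then makes $\sum_{y\in\Phi}(yA+Ay)$ open. Any given finite-dimensional subcoalgebra is annihilated by $e=e_T$ for large enough $T$, and hence by $\Phi$. So $C_{\Bbbk'}$ is bilaterally finite, and Proposition~\ref{pr:bf} shows that $(C\otimes C^{\cop})_{\Bbbk'}$ is coreflexive.\qedhere
  \end{enumerate}
\end{proof}

\end{document}
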